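\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\sI}{\mathscr I}
\newcommand{\cO}{\mathcal O}
\newcommand{\bn}{\mathbf n}
\newcommand{\bT}{\mathbf T}
\newcommand{\be}{\mathbf e}
\newcommand{\rF}{\mathrm F}
\newcommand{\rL}{\mathrm L}
\newcommand{\rP}{\mathrm P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Op}{O_{\prec}}
\newcommand{\Hin}{H^2_{\mathrm{in}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

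\begin{document}
\title{Bilayers beyond Self-Contact in the Strong FCH Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mass preserving $L^2$ gradient flow of the strong functionalized Cahn-Hilliard energy on a periodic planar domain, starting from a bilayer of width $\ep$ along an arbitrary smooth Jordan curve. Earlier results either require the curve to be nearly circular or stop before it approaches itself. We identify an explicit constant whose sign decides whether neighboring sheets of a bilayer repel or adhere. In the repulsive case, and under the pearling stability condition, we prove that the solution remains an embedded bilayer for all time. Its curvature stays bounded and its sheets stay at least $\frac32\ep\log(1/\ep)$ apart, however many of them are pressed together. As $\ep\to0$ the interfaces converge, along subsequences and globally in time, to a length preserving elastic flow with repulsive contact forces. If the curve is too short to meet its periodic images, it relaxes to a circle up to an error that vanishes with $\ep$.
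\end{abstract}
\maketitle

\section{Introduction}
A closed amphiphilic membrane that is far from equilibrium can fold until distant parts of it meet. The sheets may then fuse, adhere, or push each other away. We determine what happens for the strong functionalized Cahn-Hilliard (FCH) energy \cite{GHPY},
\begin{equation}\label{FCH}
\mathcal F(u)=\int_\Omega\frac\ep2\Big(\Delta u-\frac{W'(u)}{\ep^2}\Big)^2-\Big(\frac{\eta_1}2|\nabla u|^2+\frac{\eta_2}{\ep^2}W(u)\Big)\dd x,
\end{equation}
on $\Omega=\RR^2/(L_\Omega\mathbb Z)^2$, in an open range of parameters. Here $W$ is a smooth tilted double well. After shifting $u$ and rescaling the parameters, the solvent state is $u=0$, with $W(0)=W'(0)=0$ and $W''(0)=1$. Beyond this we use only that $W$ has a first positive zero, which is simple. On the time scale of interfacial bending, the mass preserving gradient flow is
\begin{equation}\label{flow}
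\ep^4\p_tu=-\Pi_0\rF(u),\qquad \rF:=\ep^3\,\delta\mathcal F/\delta u,
\end{equation}
where $\Pi_0$ subtracts the spatial mean.

The cross section of a bilayer is the even positive homoclinic solution $\phi_0$ of $\phi_0''=W'(\phi_0)$. The operator $\rL_0=-\p_z^2+W''(\phi_0)$ has kernel spanned by $\phi_0'$ and one negative eigenvalue $\la_0$, with normalized eigenfunction $\psi_0$. Set
\begin{gather*}
m_0=\int_\RR\phi_0\dd z,\qquad m=\int_\RR(\phi_0')^2\dd z,\qquad c_0=\lim_{z\to\infty}e^z\phi_0(z),\\
\sigma^*=-\frac{(\eta_1+\eta_2)m}{2m_0},\qquad S_1=\int_\RR W'''(\phi_0)(\rL_0^{-1}1)\psi_0^2\dd z .
\end{gather*}
The bilayer along a curve $\Gamma$ is $\Phi_\Gamma=\ep\sigma^*+\sum_i(\phi_0+\ep\phi_1)(z_i)$, where the $z_i$ are the $\ep$-scaled distances to the nearby arcs of $\Gamma$ and $\phi_1$ is given in \eqref{profiles}. Its width is stable against periodic modulation under the pearling stability condition of \cite{KP,CP1},
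\begin{equation}\label{PSC}
(\mathbf{PSC})\qquad c_p:=\sigma^*S_1+(\eta_1-\eta_2)\la_0>0 .
\end{equation}

Chen and Promislow \cite{CP1} proved that bilayers persist under \eqref{flow} so long as the interface stays smooth and far from self-intersection. In \cite{CP2} they showed that nearly circular bilayers persist forever, follow the regularized curve lengthening flow, and relax to a circle. Once the bulk density has equilibrated, that flow is the length preserving elastic flow
\begin{equation}\label{elastic}
V=-\kappa_{ss}-\tfrac12\kappa^3+\beta(t)\kappa .
\end{equation}
The flow \eqref{elastic} exists globally for immersed curves \cite{DKS}, but it can drive an embedded curve through itself \cite{Bl,MMR}. A global theory of bilayers must therefore continue the dynamics past self-contact.

Contact is governed by the tails of the profile. Two sheets at distance $\ep d$ have an interaction energy $\ep^{-1}Dc_0^2\,de^{-d}$ per unit length, to leading order. We impose the repulsion condition
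\begin{equation}\label{RC}
(\mathbf{RC})\qquad D:=\eta_1-\eta_2+\sigma^*W'''(0)>0 .
\end{equation}
Conditions \eqref{PSC} and \eqref{RC} are assumed throughout. Section \ref{ss-par} shows that they are compatible, and that sheets adhere when $D<0$.

Let $\Gamma_0$ be any smooth Jordan curve. Let $u_0$ lie within $O(\ep^{5/2})$ of $\Phi_{\Gamma_0}$, up to a constant of size $O(\ep^2)$, in the norm $\|u\|^2_{\Hin}=\|u\|^2_{L^2}+\ep^4\|u\|_{H^2}^2$. We prove three results.
\begin{enumerate}
\item The bilayer never ruptures or fuses (Theorem \ref{thm-1}). For all $t\ge0$ the solution is close to $\Phi_{\Gamma_\ep(t)}$, for a Jordan curve with bounded curvature whose sheets are at least $\frac32\ep\log(1/\ep)$ apart.
\item As $\ep\to0$ the curves converge along subsequences, for all times, to a solution of \eqref{elastic} with an added repulsive pressure on the contact set (Theorem \ref{thm-2}). No assumption is made on that set or on the number of touching sheets.
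\item If $|\Gamma_0|<2L_\Omega$, then $\Gamma_\ep(t)$ becomes and remains close to a circle after a time independent of $\ep$ (Theorem \ref{thm-3}).
\end{enumerate}
Near the circle, \cite{CP2} allows a larger initial excess of bulk density, does not need \eqref{RC}, and gives exponential convergence to an exact equilibrium. We do not recover these features, and we do not address uniqueness for the limit flow.

The main difficulty is that the repulsion is weak. The tail of one sheet also shifts the effective curvature of its neighbor, which contributes an energy of size $\ep^{-1}\kappa e^{-d}$ and of either sign. Repulsion wins only by the factor $d\sim\log(1/\ep)$, so we need a pointwise curvature bound, which the energy does not give. We obtain it from the scaled speed $S=\ep^{1/2}\|\p_tu\|_{L^2(\Omega)}$ and the inequality
\begin{equation}\label{key}
\frac{\mathrm d}{\mathrm dt}S^2\le C(1+S^2)S^2 .
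\end{equation}
Energy dissipation bounds $\int S^2\dd t$, so \eqref{key} bounds $S$ for all time. The inequality is a spectral estimate at the solution itself. To prove it we lift the solution to an immersed strip around the curve, on which the sheets can be moved independently, and differentiate the energy along such motions. We never construct an approximate solution near a contact.

Sharp interface limits are classically obtained from a matched expansion and a spectral estimate at that expansion \cite{ABC}. For Willmore flow this was done by Fei and Liu \cite{FL}, and with a volume constraint by Chen \cite{Ch}, on time intervals where the limit is embedded. Collisions have been studied numerically: Willmore phase fields form transversal crossings \cite{ERR,BMO}, and FCH bilayers can form a variety of defects \cite{Bench}. We know of no earlier rigorous continuation of FCH bilayer dynamics through contact. We borrow the superposition of nearly parallel layers from the Toda reductions in \cite{DKPW,WW}, inner variations from \cite{Le}, and the splitting into pearling and meander modes from \cite{KP,CP1}. The relaxation to a circle rests on the carpenter's rule theorem of Connelly, Demaine and Rote \cite{CDR}, which Pardon \cite{Pa} extended to curves by polygonal approximation.

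Section \ref{s-geom} introduces the immersed strip. Section \ref{s-states} defines admissible bilayer states and establishes linear coercivity. Section \ref{s-var} computes the first and second variations of the energy. Section \ref{s-main} closes the nonlinear estimates and proves the three theorems. Technical proofs are collected in the Appendix.

\subsection{Notation}
\begin{enumerate}
\item We put $\La=\log(1/\ep)$. Unless stated otherwise we use the variable $y=x/\ep\in\TT:=\Omega/\ep$, in which $\rF$ is the $L^2(\TT)$ gradient of $E:=\ep\mathcal F$.
\item The a priori bounds involve constants $L_*$, $K_0$ and $K$. The positive constants $C$, $c$, and those implicit in $\lesssim$, may depend on $W,\eta_1,\eta_2,\Omega,L_*,K_0$ but \emph{not} on $K$. The constants $C_K$ may also depend on $K$.
\item We write $X\prec X'$ or $X=\Op(X')$ if $|X|\le C_K\La^CX'$. The symbol $o(\cdot)$ refers to $\ep\to0$ with $K$ fixed. We take $\ep$ small in terms of $K$.
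\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the $L^2$ norm and inner product, and $\|\cdot\|_{k,y}$ is the $H^k$ norm on the unit ball about $y$.
\end{enumerate}

\section{Sheets and local coordinates}\label{s-geom}
A Jordan curve is a smooth, embedded, contractible closed curve. Let $\gamma:\sI=\RR/\ell\mathbb Z\to\TT$ be one, parameterized by arc length, with tangent $\bT$, inner normal $\bn$, and $\bT'=\kappa\bn$. If $|\kappa|\le K\ep$, then
\[
Y(s,z)=\gamma(s)+z\bn(s),\qquad (s,z)\in\Sigma:=\sI\times(-6\La,6\La),
\]
is an immersion. We give $\Sigma$ the pulled back metric, for which
\begin{equation}\label{Lap}
\Delta=\p_z^2-H\p_z+J^{-1}\p_s(J^{-1}\p_s),\qquad J=1-z\kappa,\quad H=\kappa/J .
\end{equation}
The preimages $(s_i,z_i)$, $i\ge1$, of a point $y$ are its \emph{sheets}. Each $z_i$ is the signed distance to an arc of $\gamma$. For $U$ compactly supported in $\Sigma$ let $Y_*U(y)=\sum_iU(s_i,z_i)$. The map $Y_*$ commutes with $\Delta$. Profiles such as $\phi_0$ and $\psi_0$ are smoothly cut off in $6\La-2<|z|<6\La-1$. This causes errors $\Op(\ep^6)$ on a set of area $\Op(\ep^{-1})$, which are negligible in all that follows.

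At $y=\gamma(s)$ we label by $j$ the sheets other than $(s,0)$. We write
\[
\gamma(s)-\gamma(s_j)=d_j(s)\be_j(s),\qquad d_j=|z_j|,\qquad \theta(s)=\sum_j\phi_0(d_j(s)),
\]
so that $\be_j=\pm\bn(s_j)$. For a function $A$ on $\sI$ put $[A]=A(s)-A(s_j)$.

\begin{defn}
A Jordan curve is admissible if
\begin{gather}
\ep\ell\le2L_*,\qquad \|\kappa\|^2\le K_0\ep,\qquad\|\kappa\|_\infty\le K\ep,\label{A1}\\
\|\kappa'\|_{H^3}\le\ep^{9/8},\qquad\int_\sI\theta\dd s\le\ep .\label{A2}
\end{gather}
\end{defn}
Since $\int\kappa=2\pi$, we also have $\ep\ell\ge c$. It is convenient to treat the bulk as one more sheet. At points with $\dist(y,\gamma)\ge\frac74\La-3$ we add the index $i=0$, with $|z_0|:=\frac74\La$. With this index included, set
\[
\omega_i=e^{-|z_i|},\qquad\omega=\max_i\omega_i=\max\{e^{-\dist(y,\gamma)},\ep^{7/4}\},\qquad\varpi=\sum_{i\ne j}\omega_i\omega_j .
\]

\begin{lemma}\label{l-sheets}
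For an admissible curve, the sheets at a point are parallel up to an angle $\Op(\ep^{1/2})$, and there are at most ten of them. Moreover
\begin{gather}
e^{-d_j}\le C_K\ep^{1/2}\!\int\theta+\ep^3,\qquad
\int\sum_je^{-d_j}(\be_j\cdot\bT)^2\dd s\le C_K\ep\!\int\theta+\ep^4,\label{gap}\\
\varpi\le C_K\ep^{3/2},\qquad\int_\TT\varpi\prec\ep,\qquad\|\varpi\|\prec\ep^{5/4}.\label{varpi}
\end{gather}
\end{lemma}
\begin{proof}
Over a length $\ep^{-1/2}$ an arc leaves its tangent line by at most $K$. Two sheets at an angle larger than $C_K\La\ep^{1/2}$ would therefore cross.

We have $d_j'=\be_j\cdot\bT$ and $|d_j''|\le C_K\ep$. Hence $d_j\le d_j(s)+C_K$ on an interval of length $\ep^{-1/2}$ to one side of $s$. This gives the first bound in \eqref{gap} when $d_j(s)\le3\La$, and otherwise that bound is trivial. Thus $d_j\ge\frac32\La-C_K$, which limits the number of sheets. The second bound follows by integrating $\theta''=\sum_j\phi_0''(d_j)(d_j')^2+\phi_0'(d_j)d_j''$ over $\sI$.

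For $i,j\ge1$ the triangle inequality gives $\omega_i\omega_j\le e^{-d_j(s_i)}+\ep^6$. Pairs containing the index $0$ contribute $O(\ep^{7/2})$ on a set of area $\Op(\ep^{-1})$. This proves \eqref{varpi}.
\end{proof}

Let $\zeta\ge0$ be smooth, with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. Dividing the functions $\prod_{j\ne i}\zeta(|z_i|-|z_j|)$ by their sum gives a partition of unity $\{\chi_i\}_{i\ge0}$, bounded in $C^4$, with $\omega\lesssim\omega_i$ on the support of $\chi_i$. The $\chi_i$ with $i\ge1$ are the values of one function on $\Sigma$. Outside
\[
\cO:=\{y:\dist(y,\gamma)>\La/2\}
\]
the nearest sheet has $\chi_i=1$, and the others have $\omega_j\le C_K\ep^{1/2}\omega$.

We call a field $A:\sI\to\RR^2$ \emph{slow} if
\[
\|A\|_\infty+\ep^{-1}\|A'\|_\infty+\ep^{-3/2}\|A''\|\le C,\qquad\|A''\|_{H^3}\prec\ep^{9/8}.
\]
For instance, $X(\ep\gamma)$ is slow for any fixed smooth field $X$ on $\Omega$.

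\begin{lemma}\label{l-fields}
An admissible curve has slow fields $A_1$, $A_2$ such that
\[
\int\bT\cdot A_1'\dd s\ge1,\qquad |[A_1]|\prec\ep,\qquad\be_j\cdot[A_2]\ge\tfrac13\quad\text{for all }s,j .
\]
\end{lemma}
\begin{proof}
We work in $\Omega$. The contractible closed $W^{2,2}$ curves with length at most $2L_*$ and $\int\kappa^2\le K_0$ form a compact set in $C^1$. On each of them $\gamma_{ss}$ is almost everywhere a Borel function of position, because two $W^{2,2}$ arcs have the same curvature vector almost everywhere on their intersection. Since $\gamma_{ss}\not\equiv0$, some smooth $X$ satisfies $\int\bT\cdot\p_sX(\gamma)=-\int\gamma_{ss}\cdot X(\gamma)>1$. This condition is open in $C^1$, so finitely many fields $X$ suffice. They provide $A_1$.

The tangents of these curves are uniformly H\"older continuous. So there is $r_0\ge c$ with the following property. For an embedded curve, the arcs in a ball of radius $2r_0$ that meet the concentric ball $\mathcal B$ of radius $r_0$ are disjoint graphs of small slope over one line, with unit normal $\be_{\mathcal B}$. There are at most $L_*/r_0$ of them. Number them in the direction $\be_{\mathcal B}$. Take a smooth partition of unity $\{\zeta_{\mathcal B}\}$ subordinate to a finite cover by such balls. Let $A_2$ be the sum over $\mathcal B$ of the fields equal to $i\,\zeta_{\mathcal B}(\gamma)\be_{\mathcal B}$ on the $i$th arc. Each ball contributes at least $\frac12\zeta_{\mathcal B}-o(1)$ to $\be_j\cdot[A_2]$.
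\end{proof}

\section{Bilayer states and linear stability}\label{s-states}
\subsection{Normal form}
Let $\la=\ep\sigma$ with $|\sigma-\sigma^*|\le K\ep$, and let $\bar u(\la)=\la+O(\ep^2)$ be the small constant with $\rF(\bar u)=\la$. Put
\begin{gather*}
h(v)=W'(\bar u)+\tfrac12\ep\eta_1v,\qquad f(v)=W'(\bar u+v)-h(v),\\
G=fh+\tfrac12h^2-\ep\eta_2W(\bar u+v)-\la v,\qquad \ep g=G-G(0).
\end{gather*}
When we expand $(-\Delta v+f+h)^2$ and integrate by parts, the gradient term in \eqref{FCH} cancels, and
\begin{equation}\label{normal}
E(\bar u+v)-E(\bar u)-\la\int_\TT v=\tilde E(v):=\int_\TT\tfrac12\big(-\Delta v+f(v)\big)^2+\ep g(v)\dd y .
\end{equation}
Here $f(0)=g(0)=g'(0)=0$. Up to smooth errors of size $C_K\ep^2$,
\begin{gather*}
f=W'+\ep f_1,\qquad g=g_0+(\sigma-\sigma^*)(W'-v)+\ep g_1,\\
f_1=\sigma^*(W''-1)-\tfrac12\eta_1v,\qquad g_0=(\sigma^*+\tfrac12\eta_1v)W'-\eta_2W-\sigma^*v,
\end{gather*}
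for a fixed function $g_1$. Observe that $g_0''(0)=D$. Define the even profiles
\begin{equation}\label{profiles}
\mu_1=-\rL_0^{-1}g_0'(\phi_0),\qquad\phi_1=\rL_0^{-1}\big(\mu_1-f_1(\phi_0)\big),\qquad\phi=\phi_0+\ep\phi_1 .
\end{equation}
They and their derivatives are $O((1+z^2)e^{-|z|})$. The bilayer along $\Gamma=\ep\gamma(\sI)$ is $\Phi_\Gamma=\ep\sigma^*+Y_*\phi$.

From $\rL_0(z\phi_0')=-2W'(\phi_0)$ we find
\[
\mu_1=\sigma^*\rL_0^{-1}1+\tfrac12(\eta_1-\eta_2)z\phi_0'-\sigma^*-\tfrac12\eta_1\phi_0 .
\]
With the virial identity $\int z\,\p_z(W''(\phi_0))\psi_0^2=2\int(\psi_0')^2$ this gives
\begin{equation}\label{cp}
\int_\RR\big(\mu_1W'''(\phi_0)+g_0''(\phi_0)\big)\psi_0^2\dd z=c_p .
\end{equation}
Since $\int W'(\phi_0)=0$, $\int\phi_0W'(\phi_0)=-m$ and $\int W(\phi_0)=m/2$, we have $\int g_0(\phi_0)=0$. We define the tension $\beta$ by
\begin{equation}\label{tension}
m\ep^2\beta:=\int_\RR\tfrac12\ep^2\mu_1^2+\ep g(\phi)\dd z=-m_0(\la-\ep\sigma^*)+c_*\ep^2+o(\ep^2),
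\end{equation}
where $c_*$ is a fixed real number.

On the strip of an admissible curve, \eqref{Lap} and \eqref{profiles} give
\begin{equation}\label{resid}
\begin{aligned}
M_a&:=-\Delta\phi+f(\phi)=\ep\mu_1+\kappa\phi_0'+\Op(\ep^2e^{-|z|}),\\
\rF_a&:=(-\Delta+f'(\phi))M_a+\ep g'(\phi)\\
&\phantom{:}=-\kappa''\phi_0'+\mathrm R(z,\kappa)+\Op\big((\ep|\kappa''|+|\kappa'|^2)e^{-|z|}\big).
\end{aligned}
\end{equation}
Here $\mathrm R$ collects the terms without $s$-derivatives. Its part of first order in $(\ep,\kappa)$ is $\ep\rL_0\mu_1+\kappa\rL_0\phi_0'+\ep g_0'(\phi_0)=0$. Hence $|\mathrm R|+\ep|\p_\kappa\mathrm R|\prec\ep^2e^{-|z|}$.

\subsection{Linear coercivity}
For an admissible curve and $p\in H^2(\TT)$, introduce the meander and pearling amplitudes
\[
\pi p=\frac1m\int p(Y(s,z))\phi_0'(z)\dd z,\qquad\pi_0p=\int p(Y(s,z))\psi_0(z)\dd z,
\]
and the operator and norm
\[
L_\gamma=-\Delta+W''(Y_*\phi_0),\qquad\tn p^2=\|L_\gamma p\|^2+\ep\|p\|^2+\|\pi p\|^2 .
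\]
Clearly $\|p\|_{H^2}\lesssim\ep^{-1/2}\tn p$. Both $\phi_0'$ and $\psi_0$ are $O(e^{-|z|})$, so the other sheets affect them only through $\varpi$. By \eqref{Lap} and \eqref{varpi}, with errors measured in $L^2$,
\begin{equation}\label{modes}
\begin{gathered}
\pi L_\gamma p=-(\pi p)''+\Op(\ep\|p\|_{H^2}),\\
\pi_0L_\gamma p=(\la_0-\p_s^2)\pi_0p+\Op(\ep\|p\|_{H^2}),\\
L_\gamma Y_*(b\phi_0'+q\psi_0)=Y_*\big(-b''\phi_0'+(\la_0q-q'')\psi_0\big)+\Op(\ep\|(b,q)\|_{H^2}).
\end{gathered}
\end{equation}
Likewise $(\pi,\pi_0)Y_*(b\phi_0'+q\psi_0)=(b,q)+\Op(\ep\|(b,q)\|_{H^2})$ in $H^2$.

\begin{lemma}\label{l-coer}
Write $p=Y_*(q\psi_0)+p^f$ with $q=\pi_0p$. Then
\begin{equation}\label{coer}
\|p^f\|_{H^2}+\|q''-\la_0q\|+\ep^{1/2}\|q\|_{H^2}+\|p\|_{H^2(\{\dist>\La/2-2\})}\lesssim\tn p .
\end{equation}
Suppose $|\mathcal V|\le C_K\ep$ on $\TT$ and $\mathcal V=(\ep\mu_1+\kappa\phi_0')W'''(\phi_0)+\ep g_0''(\phi_0)+o(\ep)$ outside $\cO$. Then
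\begin{equation}\label{pearl}
\langle\mathcal Vp,p\rangle=\ep c_p\|p\|^2+o(\tn p^2).
\end{equation}
\end{lemma}
\begin{proof}
Take a quadratic partition of unity that varies only where $\La/4<\dist<\La/2$. On the outer piece the potential of $L_\gamma$ is $1+o(1)$. On the inner piece we drop the $s$-derivative and use the spectral gap of $\rL_0$ on each normal segment. This gives, for all $v\in H^2$,
\[
\langle L_\gamma v,v\rangle\ge c\|v\|^2-C\|\pi v\|^2-C\|\pi_0v\|^2 .
\]
Let $b=\pi p$. By \eqref{modes}, $\|b\|_{H^2}+\|q''-\la_0q\|\lesssim\tn p$. The function $v=p^f-Y_*(b\phi_0')$ then satisfies $\|L_\gamma v\|+\|\pi v\|+\|\pi_0v\|\lesssim\tn p$, so $\|v\|_{H^2}\lesssim\tn p$. We also have $\|q\|_{H^2}\lesssim\|p\|_{H^2}$, and $\psi_0$ has $H^2$ norm $O(\ep^{1/2})$ on $|z|>\La/2-2$. This proves \eqref{coer}.

It follows that $p$ may be replaced by $Y_*(q\psi_0)$ on both sides of \eqref{pearl}, and that $\cO$ may be discarded. The term containing $\kappa$ is odd in $z$, and \eqref{cp} evaluates the rest.
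\end{proof}

\subsection{Admissible states}
For a smooth function $u$ on $\TT$, let $\la$ be the mean of $\rF(u)$. We use the normal form for this $\la$, and set
\[
r=\rF(u)-\la,\qquad S=\ep^{-5/2}\|r\|,\qquad\tilde u=u-\bar u(\la),\qquad w=\tilde u-Y_*\phi .
\]
Along the flow $S$ is the speed in \eqref{key}.

\begin{defn}
The function $u$ is $(K_0,K)$-admissible along an admissible curve $\gamma$ if
\begin{equation}\label{A3}
\begin{gathered}
\Big|\int_\TT(u-\ep\sigma^*)-\frac{m_0L_*}\ep\Big|\le K_0,\\
|\la-\ep\sigma^*|\le K\ep^2,\qquad S\le K,\qquad\tn w\le\ep^{9/8}.
\end{gathered}
\end{equation}
\end{defn}
Fix such a state. Put $\mu=-\Delta\tilde u+f(\tilde u)$ and $L=-\Delta+f'(\tilde u)$. The gradient and the Hessian of $\tilde E$ at $\tilde u$ are
\begin{equation}\label{grad}
r=L\mu+\ep g'(\tilde u),\qquad\LL=L^2+\mathcal V,\qquad\mathcal V=\mu f''(\tilde u)+\ep g''(\tilde u).
\end{equation}
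We split $\tilde u=\sum_{i\ge0}U_i$ among the sheets, with
\[
U_i=\phi(z_i)+\chi_iw,\qquad M_i=-\Delta U_i+f(U_i),
\]
where profiles are omitted for $i=0$. For $i\ge1$ these are the values of functions $U$ and $M$ on $\Sigma$. Let $\tilde\mu=\mu-Y_*M_a$.

\begin{lemma}\label{l-struct}
An admissible state satisfies
\begin{gather}
\|w\|_{H^4}\prec\ep^{5/8},\qquad\|\tilde\mu\|_{H^2}+\|M-\ep\mu_1-\kappa\phi_0'\|_{H^2(\Sigma)}\prec\ep^{9/8},\label{glob}\\
\|U_i-\phi_0(z_i)\|_{4,y}+\|M_i\|_{2,y}\prec\ep^{5/8}\omega_i,\qquad\|\mu\|_{2,y}\prec\ep^{5/8}\omega,\label{loc}\\
\|M_i\|_{2,y}\le C_K\ep\omega_i^{1/2}+\ep^{11/10}.\label{loc2}
\end{gather}
In particular $L-L_\gamma=\Op(\ep^{5/8})$, and \eqref{pearl} applies to $\mathcal V$.
\end{lemma}
\begin{proof}
Let $u_a=Y_*\phi$. The definition of $\mu$ and \eqref{grad} read
\begin{align}
-\Delta w+f(u_a+w)-f(u_a)&=\tilde\mu-B_1,\label{E1}\\
L\tilde\mu+\mathcal V_aw&=r-Y_*\rF_a-B_2,\label{E2}
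\end{align}
where
\begin{align*}
\mathcal V_aw&=(f'(\tilde u)-f'(u_a))Y_*M_a+\ep(g'(\tilde u)-g'(u_a)),\\
B_1&=f(u_a)-Y_*f(\phi),\\
B_2&=f'(u_a)Y_*M_a-Y_*(f'(\phi)M_a)+\ep\big(g'(u_a)-Y_*g'(\phi)\big).
\end{align*}
The last two vanish when only one sheet is present, so $\|B_1\|_{2,y}\lesssim\varpi$ and $|B_2|\prec\ep\varpi$. We know that $\|w\|_\infty\lesssim\|w\|_{H^2}\lesssim\ep^{5/8}$. Hence \eqref{pearl} applies to $\mathcal V_a$, and \eqref{E1} gives
\begin{equation}\label{muLw}
\|\tilde\mu-L_\gamma w\|\prec\ep^{5/4}.
\end{equation}
Thus $\|\tilde\mu\|\prec\ep^{9/8}$, and \eqref{E2} upgrades this to $H^2$. Elliptic regularity in \eqref{E1}, with \eqref{coer}, gives $\|w\|_{H^4}\prec\ep^{5/8}$ and $\|w\|_{H^4(\cO)}\prec\ep^{9/8}$. The second bound controls $M-M_a$ for $|z|>\La/2$. For $|z|\le\La/2$ we have $U=\phi+w$ and $u_a-\phi=\Op(\ep)$, so \eqref{E1} gives
\begin{equation}\label{Mcore}
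\|M-M_a-\tilde\mu\|_{H^2(\{|z|<\La/2\})}\prec\ep^{5/4}.
\end{equation}
This proves \eqref{glob} and \eqref{loc2}.

Next, $f'(\tilde u)-1=O(\omega)+\Op(\ep^{5/8})$ and $\varpi\prec\ep^{3/4}\omega$. So \eqref{E1} and \eqref{E2} give, pointwise,
\[
|(1-\Delta)w-\tilde\mu|+|(1-\Delta)\tilde\mu-r|\prec\ep^{5/8}\big(\omega+|w|+|\tilde\mu|\big).
\]
We have $\omega(y+y')\le e^{|y'|}\omega(y)$ and $\ep^{7/4}\le\omega\le1$. Splitting the convolution with the kernel of $(1-\Delta)^{-1}$ at $|y'|=4\La$ shows that $(1-\Delta)^{-1}\omega\prec\omega$. Also $|(1-\Delta)^{-1}r|\lesssim\|r\|\le K\ep^{3/4}\omega$. Hence $\Xi=\sup(|w|+|\tilde\mu|)/\omega$ satisfies $\Xi\prec\ep^{5/8}(1+\Xi)$, so $\Xi\prec\ep^{5/8}$. Interior estimates give $\|w\|_{4,y}+\|\tilde\mu\|_{2,y}\prec\ep^{5/8}\omega$. Since $\omega\lesssim\omega_i$ on the support of $\chi_i$, \eqref{loc} follows.
\end{proof}

\section{Variations of the energy}\label{s-var}
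Throughout this section $u$ is admissible along $\gamma$.

\subsection{Transport of the sheets}
Given a smooth function $a$ on $\sI$, let $\gamma_\tau=\gamma+\tau a\bn$. Let $Y_\tau$ be its strip map, still in the parameter $s$. Dots denote $\tau$-derivatives at $\tau=0$. The tangent turns through the angle $\vartheta_\tau=\arctan(\tau a'/(1-\tau\kappa a))$. The Laplacian pulled back by $Y_\tau$ is \eqref{Lap} with $J_\tau=|\gamma_\tau'|-z(\kappa+\vartheta_\tau')$ and $H_\tau=(\kappa+\vartheta_\tau')/J_\tau$. Thus
\begin{equation}\label{Jdot}
\dot J=-\kappa a-za'',\qquad\ddot J=(a')^2-2z(\kappa aa')',\qquad\dot H=(a''+\kappa^2a)/J^2 .
\end{equation}
Let $Z_{i,\tau}$ be the local map $Y(s_i,z_i)\mapsto Y_\tau(s_i,z_i)$, and let $Z_{0,\tau}$ be the identity. Their velocities are $X_i=(a\bn-za'\bT)(s_i,z_i)$ and $X_0=0$. Put $X=\sum_i\chi_iX_i$. We move each part of $\tilde u$ with its own sheet:
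\[
u_\tau=\sum_iU_i\circ Z_{i,\tau}^{-1},\qquad\dot u=-\sum_iX_i\cdot\nabla U_i .
\]
Then $\tilde E(u_\tau)=E_\Sigma(\tau)+\tilde E(U_0)+I(\tau)$. The first term is the energy of the strip,
\begin{gather*}
E_\Sigma(\tau)=\int_\Sigma\big(\tfrac12M_\tau^2+\ep g(U)\big)J_\tau\dd s\dd z,\\
M_\tau=-U_{zz}+f(U)+H_\tau U_z-J_\tau^{-1}(J_\tau^{-1}U_s)_s .
\end{gather*}
The last is the interaction. With $B=f(\sum U_i)-\sum f(U_i)$,
\begin{equation}\label{I}
I(0)=\int_\TT\sum_{i<j}M_iM_j+B\sum_kM_k+\tfrac12B^2+\ep\Big(g\big(\sum U_i\big)-\sum g(U_i)\Big)\dd y,
\end{equation}
and $I(\tau)$ is the same expression in the transported $U$ and $M_\tau$.

Errors in the first variation are measured by
\[
\mathfrak e(a)=\ep^{17/8}\|a\|_\infty+\ep^{5/4}\|a''\|_{H^3}.
\]
By interpolation,
\begin{equation}\label{fa}
\fa:=\La^2\big(\ep\|a\|_\infty+\|a'\|_{W^{3,\infty}}\big)\prec\ep^{1/2}\|a\|_\infty+\ep^{-1/4}\|a''\|_{H^3}.
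\end{equation}
Let $\Pi_1$ be the Fourier projection on $\sI$ onto frequencies of modulus at most one. For second variations we take $a=\Pi_1a$ and put $N=\|a''\|+\ep^2\|a\|$. Then
\begin{equation}\label{GN}
\begin{gathered}
\|a\|_\infty^2\lesssim\|a\|^{3/2}N^{1/2}\le\ep^{-3}N^2,\qquad\|a'\|\lesssim\ep^{-1}N,\\
\fa\prec\ep^{-1/2}N,\qquad\|a''\|_{H^3}\lesssim N .
\end{gathered}
\end{equation}
The diffuse curvature $k=m^{-1}\int M\phi_0'\dd z$ satisfies $\|k-\kappa\|_{H^2}\prec\ep^{9/8}$ by \eqref{glob}.

\begin{lemma}\label{l-strip}
The strip energy satisfies $E_\Sigma(0)=m\int(\frac12\kappa^2+\ep^2\beta)\dd s+o(\ep)$ and
\begin{equation}\label{Edot}
\dot E_\Sigma=m\int ka''+\big(\tfrac12\kappa^3-\ep^2\beta\kappa\big)a\dd s+\Op(\mathfrak e(a)).
\end{equation}
If $a=\Pi_1a$, then $\ddot E_\Sigma\ge cN^2-C\big(\|\kappa\|_\infty^4+\ep^4(1+\beta^2)\big)\|a\|^2$.
\end{lemma}
\begin{proof}
By \eqref{glob} we have $\|M\|_\infty\prec\ep$, $\|M\|+\|U_z/J-\phi_0'\|\prec\ep^{1/2}$ and $\|U_s\|_{H^1}\prec\ep^{5/8}$. Let $\mathcal E=\frac12M^2+\ep g(U)$. Parity and \eqref{tension} give
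\[
\Big\|\int\mathcal E\dd z-m\big(\tfrac12\kappa^2+\ep^2\beta\big)\Big\|_{L^1(\sI)}\prec\ep^{9/8},\qquad\Big\|\int z\mathcal E\dd z\Big\|_{L^2(\sI)}\prec\ep^{3/2}.
\]
This yields $E_\Sigma(0)$. It also evaluates the second term of $\dot E_\Sigma=\int M\dot MJ+\mathcal E\dot J$ as $-m\int(\frac12\kappa^2+\ep^2\beta)\kappa a+\Op(\mathfrak e(a))$. In the first term, $\dot HU_z$ contributes $m\int(ka''+\kappa^3a)+\Op(\mathfrak e(a))$. The tangential part of $\dot M$ contributes $\Op(\ep^{17/8}\|a\|_{W^{1,\infty}}+\ep^{13/8}\|a''\|_{H^1})$. This proves \eqref{Edot}.

Now let $a=\Pi_1a$. From \eqref{Jdot}, \eqref{GN} and \eqref{A2},
\begin{gather*}
\|\dot J\|_{W^{1,\infty}}\prec\ep^{-1/2}N,\qquad\|\ddot J\|_{W^{1,\infty}}\prec\ep^{-1}N^2,\qquad\|\ddot J\|\prec\ep^{-3/2}N^2,\\
\|\dot H\|\prec N,\qquad\|\ddot H\|+\|\ddot H\|_\infty\prec\ep^{-7/8}N^2 .
\end{gather*}
The largest term in $\ddot H$ is $2\kappa'aa'/J$. With $M^0_\tau=\ep\mu_1+H_\tau\phi_0'$ we obtain
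\begin{equation}\label{Mdot}
\|M-M^0\|\prec\ep^{9/8},\quad\|\dot M-\dot M^0\|\prec\ep^{1/8}N,\quad\|\ddot M-\ddot M^0\|\prec\ep^{-3/8}N^2 .
\end{equation}
In $\ddot E_\Sigma=\int(\dot M^2+M\ddot M)J+2M\dot M\dot J+\mathcal E\ddot J$ we may therefore replace $M_\tau$ by $M_\tau^0$ and $U$ by $\phi$, at the cost $\Op(\ep^{1/8}N^2)$. After this replacement and integration in $z$, the energy is
\[
m\int\big(\tfrac12\kappa_\tau^2+\ep^2\beta+\mathfrak m(\kappa_\tau)\big)|\gamma_\tau'|\dd s,
\]
where $\kappa_\tau$ is the curvature of $\gamma_\tau$ and $\mathfrak m$ vanishes to fourth order at zero. The term $\mathfrak m$ contributes $o(N^2)$. Differentiating the others and integrating by parts,
\[
\ddot E_\Sigma=m\int(a'')^2+3\kappa^2aa''+\big(\tfrac12\kappa^2+\ep^2\beta\big)(a')^2+\kappa^4a^2\dd s+o(N^2).
\]
We conclude with $\|a'\|^2\le\|a\|\|a''\|$ and Young's inequality.
\end{proof}

The contact pressure is the nonnegative measure $\rP$ on triples $(s,s',\be)$ given by
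\begin{equation}\label{P}
\int\varphi\dd\rP=\frac{Dc_0^2}{2m\ep}\int_\sI\sum_jd_je^{-d_j}\varphi(s,s_j,\be_j)\dd s .
\end{equation}
Since $\La\le d_j\le6\La$, its mass satisfies $c\La\ep^{-1}\int\theta\le|\rP|\le C\La$. Set
\[
Q^2=\ep\int\sum_je^{-d_j}|[a\bn]|^2\dd s,\qquad\varpi_n=\sum_{i\ne j}\omega_i\omega_j\big(|X_i-X_j|+\fa\big)^n .
\]

\begin{lemma}\label{l-int}
The interaction satisfies $I(0)=\Op(\ep^2)$ and
\[
\dot I=-m\ep^2\int\be\cdot[a\bn]\dd\rP+O\Big(\frac{C_K\ep^2}\La\int|[a\bn]|\dd\rP\Big)+\Op(\mathfrak e(a)).
\]
Also $|\dot B+X\cdot\nabla B|\le C_K\varpi_1$. If $a=\Pi_1a$, then $\int_\TT\varpi_2\prec\ep^{-1}(N+Q)^2$ and
\[
\ddot I=m\ep^2\int(\be\cdot[a\bn])^2\dd\rP+O(C_KQ^2)+o(N^2).
\]
\end{lemma}
The proof is given in Section \ref{ss-int}.

\subsection{Force balance}
We have $\langle r,\dot u\rangle=\dot E_\Sigma+\dot I$. By \eqref{glob}, $\|\dot u+Y_*(a\phi_0'/J)\|\prec\ep^{1/2}(\|a\|_\infty+\fa)$. Lemmas \ref{l-strip} and \ref{l-int} therefore give
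\begin{multline}\label{force}
\int(\pi r)a+ka''+\big(\tfrac12\kappa^3-\ep^2\beta\kappa\big)a\dd s\\
=\ep^2\int\be\cdot[a\bn]\dd\rP+o(\ep^2)\int|[a\bn]|\dd\rP+\Op(\mathfrak e(a)).
\end{multline}
Let $A$ be slow and $a=A\cdot\bn$. Then $\|a''\|_{H^3}\prec\ep^{9/8}$, so $k$ may be replaced by $\kappa$ at the cost $o(\ep^2)$. By Lemma \ref{l-sheets}, $[a\bn]=(\be\cdot[A])\be+\Op(\ep^{1/2})$. After an integration by parts,
\begin{multline}\label{forceA}
\ep^{-2}\int(\pi r)\,\bn\cdot A+\kappa\bn\cdot A''+\big(\ep^2\beta-\tfrac32\kappa^2\big)\bT\cdot A'\dd s\\
=\int\be\cdot[A]\dd\rP+o(1)\int|[A]|\dd\rP+o(1).
\end{multline}

\begin{prop}\label{p-bounds}
With $C$ independent of $K$,
\begin{gather*}
|\beta|+\ep^{-2}|\la-\ep\sigma^*|+|\rP|+\frac\La\ep\int\theta\le C(1+S),\\
\|\kappa\|_\infty\le C(1+S)^{1/3}\ep,\qquad\|k'\|\prec\ep^{23/20}.
\end{gather*}
Moreover $\kappa$ is uniformly within $o(\ep)$ of a function with Lipschitz constant $C(1+S)\ep^2$.
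\end{prop}
\begin{proof}
The terms on the left of \eqref{forceA} that do not contain $\beta$ are at most $C(1+S)$. Taking $A=A_1$ from Lemma \ref{l-fields} bounds $\beta$, and \eqref{tension} bounds $\la$. Taking $A=A_2$ then bounds $|\rP|$, and hence $\int\theta$.

Put $S'=C(1+S+\|\kappa\|_\infty/\ep)$. For every $a$, \eqref{force} now gives
\[
\Big|\int ka''\Big|\le S'\ep^2\|a\|_\infty+\Op(\ep^{5/4})\|a''\|_{H^3}.
\]
By the Hahn-Banach theorem $k=k_1+k_2$, where $\|k_1\|_{H^{-3}}\prec\ep^{5/4}$ and $k_2''$ is a measure of mass at most $S'\ep^2$. Thus $|k_2'|\le S'\ep^2$ and $\|k'\|_{H^{-4}}\prec\ep^{5/4}$. Interpolation with $\|k'\|_{H^1}\prec\ep^{9/8}$ gives $\|k'\|\prec\ep^{23/20}$.

It follows that $\|k_1\|_{H^1}\prec\ep^{9/8}$. So $\kappa=k_2+o(\ep)$ uniformly and $\|k_2\|^2\lesssim\ep$. A function with this $L^2$ norm and Lipschitz constant $S'\ep^2$ is bounded by $C(S')^{1/3}\ep$. Young's inequality now bounds $\|\kappa\|_\infty$.
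\end{proof}

\subsection{The spectral estimate}
\begin{prop}\label{p-spec}
An admissible state satisfies $\langle\LL v,v\rangle\ge-\ep^2\|v\|^2$ for all $v\in H^4(\TT)$. With $C$ independent of $K$,
\begin{equation}\label{spec}
\langle\LL r,r\rangle\ge-C(1+S^2)\ep^4\|r\|^2 .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{glob}, the linear map $a\mapsto-\Pi_1\pi\dot u$ on the range of $\Pi_1$ is within $\Op(\ep^{5/8})$ of the identity. So we can write
\[
v=\dot u+p,\qquad a=\Pi_1a,\qquad\Pi_1\pi p=0,\qquad\|a\|\lesssim\|v\| .
\]

\emph{Step 1. The orthogonal part.} By \eqref{modes}, $\|\pi p\|\le\|(\pi p)''\|\le C\|L_\gamma p\|+o(\tn p)$. Also $\|(L-L_\gamma)p\|=o(\tn p)$. Hence \eqref{pearl} and \eqref{PSC} give
\begin{equation}\label{st1}
\langle\LL p,p\rangle=\|L_\gamma p\|^2+\ep c_p\|p\|^2+o(\tn p^2)\ge c\tn p^2 .
\end{equation}

\emph{Step 2. The transported part.} The vector $\bn(s_j)$ is parallel to $\be_j$, so
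\[
|[a\bn]|^2=(\be_j\cdot[a\bn])^2+a^2(\be_j\cdot\bT)^2 .
\]
We use \eqref{gap}, \eqref{GN}, and the bound $\int\theta\le C_K\ep/\La$ from Proposition \ref{p-bounds}. Since $D>0$,
\[
\La Q^2\le C\ep^2\int(\be\cdot[a\bn])^2\dd\rP+C_KN^2 .
\]
Because $\La\to\infty$, Lemma \ref{l-int} now gives $\ddot I\ge Q^2-o(N^2)$.

Next, $\langle\LL\dot u,\dot u\rangle=\ddot E_\Sigma+\ddot I-\langle r,\ddot u\rangle$. The first two $\tau$-derivatives of $z_i\circ Z_{i,\tau}^{-1}$ are $-a$ and $\Op(|a'|^2)$. Hence
\[
\|\ddot u-Y_*(a^2\phi'')\|\prec\ep^{-1/2}\fa^2+\|w\|_{H^2}(\|a\|_\infty+\fa)^2\prec\ep^{-19/8}N^2 .
\]
Put $\mathcal T=\langle r,Y_*(a^2\phi'')\rangle$. Lemma \ref{l-strip} and Proposition \ref{p-bounds} yield
\begin{equation}\label{st2}
\langle\LL\dot u,\dot u\rangle\ge cN^2+Q^2-C(1+S^2)\ep^4\|a\|^2-|\mathcal T| .
\end{equation}

\emph{Step 3. The coupling.} Let $\xi_1=\dot u+X\cdot\nabla\tilde u$ and $\xi_2=L\dot u+X\cdot\nabla\mu$. Applying $X\cdot\nabla$ to the first identity in \eqref{grad} gives
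\begin{equation}\label{couple}
\LL\dot u=-X\cdot\nabla r+[\Delta,X\cdot\nabla]\mu+\mathcal V\xi_1+L\xi_2 .
\end{equation}
We pair each term with $p$. Recall that $\|p\|_{H^2}\lesssim\ep^{-1/2}\tn p$ and $\|p\|_{L^2(\cO)}\lesssim\tn p$. Write $\bar N=N+Q$.

The first term gives $|\langle r,\operatorname{div}(Xp)\rangle|\prec\ep^{5/2}\ep^{-3/2}N\|p\|_{H^1}\prec\ep^{1/2}N\tn p$.

Outside $\cO$ we have $X=X_i$ for the nearest sheet. There $[\Delta,X\cdot\nabla]$ is minus the $\tau$-derivative of the pulled back Laplacian. So the commutator has norm
\[
\Op\big(\|\dot H\|\|\mu_z\|_{L^\infty_sL^2_z}+\|\dot J\|_{W^{1,\infty}}\|\mu_s\|_{H^1}\big)=\Op(\ep^{5/8}N)
\]
on that set, by \eqref{glob}. On $\cO$ we use $[\Delta,X\cdot\nabla]\mu=2\nabla X:\nabla^2\mu+\Delta X\cdot\nabla\mu$. Terms containing a derivative of some $X_i$ have norm $\Op(\fa\|\mu\|_{H^2(\cO)})=\Op(\ep^{1/2}N)$. Since $\sum\chi_i=1$, the others carry a factor $X_i-X_j$ with $\omega_i\sim\omega_j\sim\omega$. By \eqref{loc} their norm is $\Op(\ep^{5/8}(\int\varpi_2)^{1/2})=\Op(\ep^{1/8}\bar N)$. The second term thus contributes $\Op(\ep^{1/8}\bar N\tn p)$.

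We have $\xi_1=\sum_i(X-X_i)\cdot\nabla U_i$. Hence $\xi_1^2\lesssim\varpi_2$ everywhere, and $\xi_1^2\le C_K\ep^{1/2}\varpi_2$ outside $\cO$. As $|\mathcal V|\le C_K\ep$, the third term contributes $\Op(\ep^{1/4}\bar N\tn p)$.

Finally, $L\dot u$ is the $\tau$-derivative of $\mu=\sum M_i+B$, so
\[
\xi_2=Y_*\dot M+\sum_i(X-X_i)\cdot\nabla M_i+\dot B+X\cdot\nabla B .
\]
By \eqref{Mdot}, \eqref{loc} and $\varpi_1^2\le\varpi\varpi_2$, this equals $Y_*((a''+\kappa^2a)\phi_0')$ up to $\Op(\ep^{1/8}\bar N)$ in $L^2$. By \eqref{modes},
\[
\langle Y_*(a''\phi_0'),Lp\rangle=-m\int a''(\pi p)''\dd s+\Op(\ep^{1/8}N\tn p).
\]
The integral vanishes because $\Pi_1\pi p=0$. Altogether
\begin{equation}\label{st3}
|\langle\LL\dot u,p\rangle|\le\big(C\|\kappa\|_\infty^2\|a\|+o(\bar N)\big)\tn p .
\end{equation}

\emph{Step 4. Conclusion.} By \eqref{st1}, \eqref{st2} and \eqref{st3},
\[
\langle\LL v,v\rangle\ge c\big(N^2+\tn p^2\big)-C(1+S^2)\ep^4\|a\|^2-|\mathcal T| .
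\]
Since $\|a\|_\infty\lesssim\|a\|$, we always have $|\mathcal T|\le C_K\ep^{5/2}\|a\|^2$. This proves the first assertion.

Now let $v=r$, so that $\|a\|\lesssim\ep^{5/2}S$. Insert $r=-Y_*(a\phi')+p+\Op(\ep^{5/8}\ep^{-3/2}N)$ into $\mathcal T$. Since $\|Y_*(a^2\phi'')\|\le C_K\ep N$, the last two summands contribute $o(N^2+\tn p^2)$. Products of different sheets contribute $\Op(\ep\|a\|_\infty^3)=o(N^2)$. What remains is
\[
-\int_\Sigma a^3\phi'\phi''(1-z\kappa)\dd s\dd z=-\tfrac12\|\phi'\|^2\int\kappa a^3\dd s .
\]
By \eqref{GN} its modulus is at most $C\ep^3S\|a\|_\infty^2\le CS(\ep^2\|a\|)^{3/2}N^{1/2}$. Young's inequality gives \eqref{spec}.
\end{proof}

\section{Nonlinear stability and normal velocity}\label{s-main}
\subsection{Refitting the interface}
Proposition \ref{p-bounds} recovers the a priori bounds on $\kappa$, $\la$ and $\theta$. We recover those on $\kappa'$ and $w$ after a small change of the curve.

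\begin{lemma}\label{l-refit}
Let $u$ be admissible along $\gamma$. Then $|\ep\ell-L_*|\lesssim\ep^{5/8}$ and
\begin{equation}\label{energy}
E(u)=E_\ep+\tfrac m2\|\kappa\|^2+o(\ep),
\end{equation}
where $E_\ep$ depends on $u$ only through its mass. There is a Jordan curve $\tilde\gamma$ with $\|\tilde\gamma-\gamma\|_{H^6}\prec\ep^{9/8}$ for which
\[
\|\tilde\kappa'\|_{H^3}+\tn{\tilde w}\prec\ep^{23/20},\qquad\int\tilde\theta\le C_K\ep/\La .
\]
\end{lemma}
\begin{proof}
We have $\int\tilde u=m_0\ell+O(1)+\int w$ and $|\int w|\lesssim\ep^{-3/8}$. By \eqref{A3}, $\int\tilde u=m_0L_*/\ep+O(C_K)$. This determines $\ell$.

By \eqref{normal}, $E(u)=\tilde E(\tilde u)+\mathcal C(\la)$, where $\mathcal C(\la)=E(\bar u)+\la\int(u-\bar u)$. Throughout the range of $\la$ we have $\mathcal C'(\la)=\int(u-\bar u)=m_0L_*/\ep+O(C_K)$. The terms $\tilde E(U_0)$ and $I(0)$ are $o(\ep)$. By \eqref{tension}, the dependence of $\mathcal C(\la)$ on $\la$ cancels that of $m\ep^2\beta\ell$ up to $o(\ep)$. Lemma \ref{l-strip} then gives \eqref{energy}.

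Let $b=\pi w$ and $p=w-Y_*(b\phi_0')$. Then $\|b\|_{H^2}+\tn p\lesssim\ep^{9/8}$ and $\|\pi p\|_{H^2}\prec\ep^{17/8}$. By \eqref{modes} and \eqref{muLw},
\begin{equation}\label{mup}
\|\pi L_\gamma p\|\prec\ep^{13/8},\qquad\|\tilde\mu-L_\gamma p+Y_*(b''\phi_0')\|\prec\ep^{5/4}.
\end{equation}
Pair \eqref{E2} with $p$. By \eqref{mup} and \eqref{pearl}, the left side is at least
\[
c\tn p^2-\Op\big(\ep^{5/4}\tn p+\ep^{11/4}\big).
\]
On the right, $\kappa''\phi_0'$ is paired with $\pi p$ at leading order, and every term other than $\langle Y_*\mathrm R,p\rangle$ is $\Op(\ep^{11/4})$. For that term write $p=Y_*(q\psi_0)+p^f$. The part $p^f$ contributes $\Op(\ep^{3/2}\ep^{9/8})$. With $\mathrm R_0(s)=\int\mathrm R\psi_0\dd z$, \eqref{coer} gives
\[
|\la_0|\Big|\int\mathrm R_0q\dd s\Big|\le\|\mathrm R_0\|\|q''-\la_0q\|+\|\mathrm R_0'\|\|q'\|\prec\ep^{21/8}.
\]
The Jacobian and the other sheets add $\Op(\ep^3)$. We conclude that $\tn p\prec\ep^{5/4}$.

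From \eqref{Mcore} and \eqref{mup} we also get $\|k-\kappa+b''\|\prec\ep^{5/4}$. Lift $\gamma$ to $\RR^2$ and put $\hat\gamma=\gamma-b\bn$. Then $\|\hat\gamma''-k\bn\|\prec\ep^{5/4}$, while $\|(k\bn)'\|\prec\ep^{23/20}$ by Proposition \ref{p-bounds}. Hence $\tilde\gamma=\Pi_1\hat\gamma$ satisfies
\[
\|\tilde\gamma-\hat\gamma\|_{H^2}+\|\tilde\gamma'''\|_{H^3}\prec\ep^{23/20}.
\]
This bounds $\tilde\kappa'$. By \eqref{A2}, $\tilde\gamma-\gamma=(\Pi_1-1)\gamma-\Pi_1(b\bn)$ is $\Op(\ep^{9/8})$ in $H^6$. So $\tilde\gamma$ is embedded and the gaps change by $o(1)$, which bounds $\int\tilde\theta$.

Taylor expansion along $\gamma+\tau(\tilde\gamma-\gamma)$ gives, in $H^2$,
\[
\tilde w=w+Y_*\big((\tilde\gamma-\gamma)\cdot\bn\,\phi'\big)+\Op(\ep^{9/4})=p+\Op(\ep^{23/20}).
\]
The norms $\tn\cdot$ of the two curves differ by $\Op(\ep^{9/8}\|\cdot\|_{H^2})$. This bounds $\tn{\tilde w}$.
\end{proof}

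\subsection{Nonlinear stability}
The equation \eqref{flow} is semilinear and locally well posed in $H^2$. Solutions are smooth for $t>0$ and continue while they remain bounded in $H^2$.

\begin{prop}\label{p-inv}
For all $K_0,K_1$ there are $K,\ep_0$ with the following property. If $\ep<\ep_0$ and $u(0)$ is $(K_0,K_1)$-admissible, then the solution of \eqref{flow} is $(K_0+1,K)$-admissible for all $t\ge0$, and $\int_0^\infty S^2\dd t\le mK_0$.
\end{prop}
\begin{proof}
Suppose that $u(t)$ is $(K_0+1,K)$-admissible, along some curve, for each $t$ in an interval starting at $0$. Along the flow
\[
\frac{\mathrm d}{\mathrm dt}E(u)=-\ep S^2,\qquad\ep^4\frac{\mathrm d}{\mathrm dt}\|r\|^2=-2\langle\LL r,r\rangle .
\]
The first identity and \eqref{energy} give $\|\kappa\|^2\le(K_0+o(1))\ep$ and $\int S^2\dd t\le mK_0$. The second and \eqref{spec} give \eqref{key}, so
\[
1+S^2\le(1+K_1^2)\exp(CmK_0).
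\]
By Proposition \ref{p-bounds}, the quantities $S$, $\|\kappa\|_\infty/\ep$ and $|\la-\ep\sigma^*|/\ep^2$ are at most some $K_2\ge K_1$ that does not depend on $K$.

Choose $K=K_2+1$. The mass condition is conserved. Along the curve $\tilde\gamma$ of Lemma \ref{l-refit}, every other inequality in \eqref{A1}, \eqref{A2} and \eqref{A3} holds with a margin independent of $t$. The solution is bounded in $H^2$, so it continues smoothly beyond any finite endpoint of the interval. By continuity in $H^4$, a refitted curve from a time close to that endpoint still serves beyond it. Hence the interval can be taken to be $[0,\infty)$.
\end{proof}

The proof shows that the curves may be chosen piecewise constant in time, and we do so. The three theorems are stated in the original variable $x\in\Omega$.

\begin{thm}\label{thm-1}
Assume \eqref{PSC} and \eqref{RC}. Let $\Gamma_0\subset\Omega$ be a Jordan curve of length $L_*$, and let $C_0>0$. There are $C,\ep_0>0$ such that the following holds for $\ep<\ep_0$. Suppose that
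\begin{equation}\label{data}
\|u_0-\Phi_{\Gamma_0}-\bar c\|_{\Hin}\le C_0\ep^{5/2}\quad\text{for a constant }|\bar c|\le C_0\ep^2 .
\end{equation}
Then the solution of \eqref{flow} exists for all $t\ge0$, and for each $t$ there is a Jordan curve $\Gamma_\ep(t)$, with curvature $\kappa_\ep$, such that
\begin{gather*}
\ep^{-1}\|u(t)-\Phi_{\Gamma_\ep(t)}\|_{\Hin}+\|u(t)-\Phi_{\Gamma_\ep(t)}\|_{L^\infty}+\big||\Gamma_\ep(t)|-L_*\big|\le C\ep^{5/8},\\
\|\kappa_\ep\|_{L^\infty}\le C .
\end{gather*}
Any two points of $\Gamma_\ep(t)$ whose distance along the curve exceeds $1/C$ are at least $\frac32\ep\log(1/\ep)$ apart in $\Omega$.
\end{thm}
\begin{proof}
Lemma \ref{l-layer} provides a time $t_0\le\ep^2$ at which $u$ is admissible, and before which it is $O(\ep^{3/2})$ close in $H^2(\TT)$ to an admissible solution. Proposition \ref{p-inv} applies from $t_0$ on. The estimates follow from $\|w\|_{H^2}\lesssim\ep^{5/8}$ and Lemma \ref{l-refit}. By \eqref{gap} and Proposition \ref{p-bounds}, $e^{-d_j}\le C_K\ep^{3/2}/\La$. Hence $d_j\ge\frac32\La$.
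\end{proof}

\subsection{Normal velocity and relaxation}
We parameterize closed curves in $\Omega$ with constant speed on $\mathbb S=\RR/\mathbb Z$. Suppose that Jordan curves $\gamma_n$ converge to $\gamma$ in $C^2$. A \emph{contact} is a triple $(\xi,\xi',\be)$ with $\xi\ne\xi'$, $\gamma(\xi)=\gamma(\xi')$ and $\be=\pm\bn(\xi)$, which is a limit of triples $(\xi_n,\xi_n',\be_n)$ such that $\gamma_n(\xi_n)-\gamma_n(\xi_n')$ is a positive multiple of $\be_n$. Thus $\be$ records the order of the two touching arcs.

\begin{thm}\label{thm-2}
In the setting of Theorem \ref{thm-1}, every sequence $\ep\to0$ has a subsequence along which parameterizations of $\Gamma_\ep(t)$ converge in $C^2$, locally uniformly in $t\ge0$. The limit $\gamma(t)$ starts from $\Gamma_0$, has length $L_*$, is bounded in $W^{3,\infty}$, and is Lipschitz in time with values in $L^2$.

There are $\beta\in L^\infty(0,\infty)$ and nonnegative measures $\rP_t$ of bounded mass such that $V=\p_t\gamma\cdot\bn$ satisfies
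\begin{equation}\label{limit}
\int V\bn\cdot A+\kappa\bn\cdot A_{ss}+\big(\beta-\tfrac32\kappa^2\big)\bT\cdot A_s\dd s=\int\be\cdot\big(A(\xi)-A(\xi')\big)\dd\rP_t
\end{equation}
for almost every $t$ and all $A\in C^\infty(\mathbb S;\RR^2)$. The measure $\rP_t$ is supported on the contacts of $\gamma(t)$ that arise from curves $\Gamma_\ep(t_\ep)$ with $t_\ep\to t$.
\end{thm}
Away from the contacts, \eqref{limit} is the weak form of \eqref{elastic}. Its right side is the work of equal and opposite normal forces that push touching arcs apart.

\begin{proof}
Now $K$ is fixed, and constants may depend on it. We first compare nearby times in the variable $y$. Let $0\le t'-t\le\ep^2$. Then $\|u(t')-u(t)\|\lesssim\ep^{1/2}$, so the two functions $Y_*\phi$ differ by $O(\ep^{1/2})$ in $L^2$, and hence by $o(1)$ uniformly.

The profile has a strict maximum and the sheets are at least $\La$ apart. So $\gamma(t')$ is a normal graph $\gamma+h\bn$ over $\gamma=\gamma(t)$, with $\|h\|_\infty=o(1)$. The curvature bound gives $\|h''\|_\infty\lesssim\ep$. The signed distance from $Y(s,z)$ to the graph is $z-h+O((1+|z|)|h'|^2)$, and $\|(h')^2\|\le3\|h''\|_\infty\|h\|$. Applying $\pi$ to $u(t')-u(t)$ gives $-h+o(\|h\|)+O(\ep^{5/8})$. Therefore, in $L^2(\sI)$,
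\begin{equation}\label{h}
\|h\|\lesssim\ep^{1/2},\qquad h=\ep^{-4}\int_t^{t'}\pi r\dd t''+o(\ep^{1/2}).
\end{equation}

Place the origin of $\gamma(t')$ on the normal through the origin of $\gamma(t)$. The two arc lengths differ by at most $\int|\kappa h|+(h')^2\lesssim\ep$. So the constant speed parameterizations differ by $h\bn+O(\ep)\bT+o(\ep)$. We fix the origins in this way on successive time intervals of length $\ep^2$.

Return to $\Omega$. By \eqref{h}, the piecewise linear interpolant between the times $n\ep^2$ is uniformly Lipschitz with values in $L^2(\mathbb S)$. Its normal velocity has the same weak limit as $\ep^{-3}\pi r$. Indeed, changing the curve within one time step changes $\int(\pi r)\bn\cdot A\dd s$ by $o(\ep^2)$. By Proposition \ref{p-bounds} the curvatures are within $o(1)$ of uniformly Lipschitz functions. The Arzel\`a-Ascoli theorem gives the convergence and the regularity.

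Proposition \ref{p-bounds} also bounds $\beta$ and $\rP$, so we may take their weak-$*$ limits on $(0,\infty)$. A smooth $A$ on $\mathbb S$ is a slow field. We multiply \eqref{forceA} by a test function of time and pass to the limit, which gives \eqref{limit}. The statement on the support follows from \eqref{P}. There $|\xi-\xi'|\ge c$ because the curvature is bounded.
\end{proof}

\begin{thm}\label{thm-3}
In the setting of Theorem \ref{thm-1}, suppose that $L_*<2L_\Omega$. For every $\delta>0$ there are $t_\delta$ and $\ep_\delta>0$ such that
\[
\big\|\kappa_\ep(t)-2\pi/L_*\big\|_{L^\infty}\le\delta\qquad\text{for all }t\ge t_\delta,\ \ep<\ep_\delta .
\]
\end{thm}
\begin{proof}
Take any $\ep_n\to0$ and $t_n\to\infty$. Since $\int S^2\dd t$ is bounded, there are $t_n'\in[t_n/2,t_n]$ with $S(t_n')\to0$. By Proposition \ref{p-bounds} and \eqref{forceA}, a subsequence of $\Gamma_{\ep_n}(t_n')$ converges in $C^2$ to a solution of \eqref{limit} with $V=0$. Its lift to $\RR^2$ has diameter at most $L_*/2<L_\Omega$, so all its contacts are contacts in the plane. By Lemma \ref{l-rigid} it is a circle.

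The energy decreases, so \eqref{energy} gives $\int\kappa_{\ep_n}^2(t_n)\dd s\le4\pi^2/L_*+o(1)$. As $\int\kappa\dd s=2\pi$, the curvature at time $t_n$ converges to $2\pi/L_*$ in $L^2$. By the last statement of Proposition \ref{p-bounds} it converges uniformly.
\end{proof}

\section{Appendix}
\subsection{Interaction estimates}\label{ss-int}
\begin{proof}[Proof of Lemma \ref{l-int}]
We split $I=I_1+I_2$, where
\[
I_1=\ep D\int_\TT\sum_{1\le i<j}\phi_0(z_i)\phi_0(z_j)\dd y
\]
and the distances are measured to $\gamma_\tau$.

\emph{The main term.} Lifted to the strip, $I_1=\frac12\ep D\int_\Sigma\phi_0(z)\sum_j\phi_0(\zeta_j)J_\tau\dd s\dd z$. Here $\zeta_j=z_j\circ Z_{j,\tau}^{-1}\circ Y_\tau$, oriented to be positive at $z=0$. At $\tau=0$, Lemma \ref{l-sheets} and the chain rule give
\begin{gather*}
\zeta_j=d_j\pm z+\Op(\ep),\qquad\dot\zeta_j=\be_j\cdot[a\bn]+\Op(\fa),\\
|\ddot\zeta_j|\prec\ep|[a\bn]|^2+\fa|[a\bn]|+\fa^2 .
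\end{gather*}
Since $\phi_0^{(n)}(z)=(-1)^nc_0e^{-z}+O(e^{-2z})$ for $z>0$,
\[
\int_\RR\phi_0(z)\phi_0^{(n)}(d\pm z)\dd z=(-1)^nc_0^2\,de^{-d}+O(e^{-d}).
\]
So for $n=0,1,2$ the $n$th derivative of $I_1$ is $m\ep^2\int(-\be\cdot[a\bn])^n\dd\rP$, up to an error of size
\begin{equation}\label{err}
C_K\ep\int\sum_je^{-d_j}|[a\bn]|^n\dd s+\Op\big(\ep^2\fa^n+\ep^{7/2}\|a\|_\infty^n\big).
\end{equation}
By \eqref{fa} and \eqref{GN}, this error is allowed in the lemma.

\emph{The remainder.} We have $B=\sum_{i<j}U_iU_jb_{ij}$, with $b_{ij}$ a smooth function of the $U_k$. Since $g''(0)=D+\Op(\ep)$, \eqref{I} shows that the integrand of $I_2$ is a sum of terms
\begin{equation}\label{terms}
M_iM_j,\quad M_kB,\quad\tfrac12B^2,\quad\ep\big(g''(0)U_iU_j-D\phi_0(z_i)\phi_0(z_j)\big),\quad\ep U_iU_jU_kb_{ijk},
\end{equation}
with $i\ne j$ and smooth $b_{ijk}$. We change variables by the diffeomorphism $y\mapsto y+\sum_i\chi_i(Z_{i,\tau}(y)-y)$, which has velocity $X$. A factor from sheet $i$ is then evaluated at a point $\Psi_{i,\tau}(y)$, with
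\[
\dot\Psi_i=X-X_i,\qquad\ddot\Psi_i=\sum_l\chi_l\ddot Z_l-\ddot Z_i-2(\nabla X_i)(X-X_i).
\]
Call $l$ active at $y$ if $|z_l|\le\min_i|z_i|+3$, and put $\delta_i=\fa+\max_{l\text{ active}}|X_i-X_l|$. On the unit ball about $y$ only active indices have $\chi_l\ne0$. For $n=1,2$ the $n$th derivatives of $\Psi_i$, and of the Jacobian of the change of variables, are at most $C_K\delta_i^n$ there, for every $i$. Since $\omega_j\lesssim\omega_l$ for active $l$,
\begin{equation}\label{pair}
\omega_i\omega_j(\delta_i+\delta_j)^n\lesssim\varpi_n\qquad(i\ne j).
\end{equation}
A derivative of $b_{ij}$ through $U_k$ produces a factor $\omega_k$, and $k$ differs from $i$ or from $j$. So by \eqref{loc} and \eqref{pair}, the $n$th derivative of the transported $B$ is at most $C_K\varpi_n$. The case $n=1$ is the bound on $\dot B+X\cdot\nabla B$.

We first hold $M_\tau$ fixed on $\Sigma$. We claim that the $n$th derivative of each term in \eqref{terms}, Jacobian included, has $L^1$ norm on the unit ball at most
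\begin{equation}\label{claim}
C_K\ep\big(\omega^{1/2}+\ep^{1/10}\big)\varpi_n .
\end{equation}
By \eqref{loc} and \eqref{pair}, the first and fourth terms give $\Op(\ep^{5/4}\varpi_n)$ and the fifth gives $C_K\ep\omega\varpi_n$. The third gives $C_K\varpi\varpi_n$, because $\varpi_1^2\le\varpi\varpi_2$. For the second we must bound $\|M_k\|_{2,y}\varpi_n$ and $\|M_k\|_{2,y}\delta_k^n\omega_i\omega_j$. The estimate \eqref{loc2} handles the former, and also the latter when $k\in\{i,j\}$. Otherwise \eqref{loc} and \eqref{pair} bound the latter by
\[
\Op\big(\ep^{5/8}\min\{\omega_i,\omega_j\}\varpi_n\big)=\Op(\ep^{11/8}\varpi_n).
\]
This proves the claim.

We integrate \eqref{claim} pair by pair. For $i,j\ge1$ we use the coordinates of sheet $i$, in which $\omega_i\omega_j\le e^{-d_j(s)}+\ep^6$ and $|X_i-X_j|\le|[a\bn]|+\Op(\fa)$. A normal segment meets boundedly many sheets, almost orthogonally, so
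\[
\int_{-6\La}^{6\La}\big(\omega^{1/2}+\ep^{1/10}\big)\dd z\le C .
\]
Thus the factor $d_j$ of the main term is absent. Pairs with the index $0$ have weight $O(\ep^{7/2})$ on a set of area $\Op(\ep^{-1})$. Hence the integral of \eqref{claim} is bounded by \eqref{err}. The same computation without the weight gives
\[
\int\varpi_2\prec\ep^{-1}Q^2+\ep\fa^2+\ep^{5/2}\|a\|_\infty^2\prec\ep^{-1}(N+Q)^2 .
\]

It remains to treat the terms containing $\dot M$ or $\ddot M$. By \eqref{Jdot} and \eqref{loc}, $\|\dot M_i\|_{1,y}\prec\omega_i\nu$, where
\[
\nu=\sum_{l\ge1}\|a''\|_{H^2(s_l-2,s_l+2)}+\ep^{5/8}\fa,\qquad\int\varpi\nu^2\prec\ep^{3/2}\|a''\|_{H^3}^2+\ep^{9/4}\fa^2 .
\]
In $\dot I$ these terms contribute
\[
\Op\Big(\int\varpi\nu\Big)=\Op\big(\ep^{5/4}\|a''\|_{H^3}+\ep^{13/8}\fa\big)=\Op(\mathfrak e(a)).
\]
If $a=\Pi_1a$, then $\int\varpi\nu^2\prec\ep^{5/4}N^2$. The bounds on $\ddot H$ and $\ddot J$ in the proof of Lemma \ref{l-strip} give $\|\ddot M_i\|_{0,y}\prec\ep^{-7/8}N^2\omega_i$. By the Cauchy-Schwarz inequality the contribution to $\ddot I$ is
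\[
\Op\Big(\int\varpi\nu^2+\varpi_1\nu+\ep^{-7/8}N^2\varpi\Big)=\Op\big(\ep^{1/8}(N+Q)^2\big).\qedhere
\]
\end{proof}

\subsection{The initial layer}
Here constants may depend on $\Gamma_0$ and $C_0$.
\begin{lemma}\label{l-layer}
Assume \eqref{data}. There are $K_0,K_1$, a time $t_0\le\ep^2$, and a solution $\hat u$ of \eqref{flow} with the following properties. The solution $\hat u$ is $(K_0,K_1)$-admissible for all $t$, initially along $\Gamma_0/\ep$. On $[0,t_0]$ we have $\|u-\hat u\|_{H^2(\TT)}\lesssim\ep^{3/2}$. The state $u(t_0)$ is $(K_0,K_1)$-admissible.
\end{lemma}
\begin{proof}
For $\Gamma_0/\ep$ we have $\kappa^{(j)}=O(\ep^{j+1})$ and $\theta=0$. Use the normal form for some $\hat\la=\ep\sigma^*+O(\ep^2)$. Up to factors $(1+|z|)^Ce^{-|z|}$, we have $\mathrm R=O(\ep^2)$ and $\rF_a=\mathrm R+O(\ep^3)$. Integration by parts in $z$ and \eqref{tension} give
\[
\int\mathrm R\phi'J\dd z=\int\kappa\big(\tfrac12M_a^2+\ep g(\phi)\big)-\kappa^2M_a\phi'/J\dd z=O(\ep^3).
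\]
Let $\phi_2=-\rL_0^{-2}\mathrm R^\perp=O(\ep^2)$, where $\mathrm R^\perp$ is the part of $\mathrm R$ orthogonal to $\phi_0'$. Then $\hat u_0=\bar u(\hat\la)+Y_*(\phi+\phi_2)$ satisfies
\[
|\rF(\hat u_0)-\hat\la|\lesssim\ep^3(1+|z|)^Ce^{-|z|}.
\]
The mean of $\rF(\hat u_0)$ is $\hat\la+O(\ep^4)$, so $\hat u_0$ is admissible. By the intermediate value theorem we choose $\hat\la$ so that $\hat u_0$ and $u_0$ have the same mass. Then $\|u_0-\hat u_0\|_{H^2}\lesssim\ep^{3/2}$. Let $\hat u$ be the solution given by Proposition \ref{p-inv}, and put $v=u-\hat u$.

At $\hat u$ we have $\LL\ge-\ep^2$ by Proposition \ref{p-spec}, and $\LL\ge L^2-C\ep$. A convex combination gives $\LL\ge\ep L^2-C\ep^2$. Since $v$ has mean zero, Taylor expansion of \eqref{grad} yields
\[
\tfrac12\ep^4\frac{\mathrm d}{\mathrm dt}\|v\|^2\le-\langle\LL v,v\rangle+C\int v^2|Lv|+v^4+\ep|v|^3\le C(1+C_1^2)\ep^2\|v\|^2,
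\]
so long as $\|v\|_{H^2}\le C_1\ep^{3/2}$. In this regime $\|\ep^4\p_tv+\Delta^2v\|\lesssim\|v\|_{H^2}$. Duhamel's formula on time intervals of length $\ep^4$ gives
\[
\|v(t)\|_{H^2}\le C\big(\|v(0)\|_{H^2}+\sup_{[0,t]}\|v\|\big),
\]
with $C$ independent of $C_1$. Taking $C_1$ large and then $c\le1$ small, we obtain $\|v\|_{H^2}\le C_1\ep^{3/2}$ on $[0,c\ep^2]$.

On this interval $|E(u)-E(\hat u)|\lesssim\ep^3$, and $E(\hat u)$ decreases by $O(\ep^3)$. So the speed of $u$ satisfies $\ep\int_0^{c\ep^2}S^2\dd t\lesssim\ep^3$, and $S(t_0)\lesssim1$ for some $t_0\in(0,c\ep^2]$. The means of $\rF(u)$ and $\rF(\hat u)$ differ by $O(\ep\|v\|_{H^2})$. Hence the remainders $w$ of $u$ and $\hat u$ along any one curve differ by $O(\ep^{3/2})$ in $H^2$. So $u(t_0)$ is admissible along the refitted curve of $\hat u(t_0)$.
\end{proof}

\subsection{Equilibria with contact}
We use the following theorem of \cite{CDR}. \emph{Every simple planar polygon can be moved continuously, through simple polygons, to a convex one, in such a way that the edge lengths are preserved and no distance between two vertices decreases.}

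\begin{lemma}\label{l-rigid}
Let $\gamma$ be a $C^2$ limit of Jordan curves $\gamma_n$ in $\RR^2$. Suppose that it satisfies \eqref{limit} with $V=0$ and a finite nonnegative measure $\rP$ supported on its contacts. Then $\gamma$ is a simple circle.
\end{lemma}
\begin{proof}
Suppose that $\kappa$ takes negative values, and let $0<\delta<\int\kappa_-\dd s$ be small. Inscribe in $\gamma_n$ a simple polygon whose mesh tends to zero and is much smaller than the gaps between the arcs of $\gamma_n$. Apply the motion above, keeping one edge fixed.

The distance between the two neighbors of a vertex does not decrease. So each turning angle has nonincreasing modulus and does not change sign. At the end all negative angles have become zero. We may therefore stop when the sum of the absolute changes of the angles equals $\delta$. Up to then each edge has turned by at most $\delta$.

A subsequence of the stopped polygons converges to a closed $W^{2,\infty}$ curve $\tilde\gamma$, with the same arc length parameter as $\gamma$ and with curvature
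\[
\tilde\kappa=(1-\varrho)\kappa,\qquad0\le\varrho\le1,\qquad\int\varrho|\kappa|\dd s=\delta .
\]
Put $A=\tilde\gamma-\gamma$. By density it is a valid test field in \eqref{limit}. The two tangents differ by an angle of at most $\delta$. Hence $\|A\|_{C^1}\lesssim\delta$, $\bT\cdot A_s=O(\delta^2)$ and $\bn\cdot A_{ss}=-\varrho\kappa+O(\delta^2)$. The left side of \eqref{limit} is thus $-\int\varrho\kappa^2+O(\delta^2)$.

Let $(\xi,\xi',\be)$ be a contact. During the motion, arcs of a fixed small length about $\xi$ and $\xi'$ remain disjoint graphs over a common interval of $\be^\perp$. Their order is therefore preserved. So $\tilde\gamma(\xi)$ lies weakly above, in the direction $\be$, the arc of $\tilde\gamma$ through $\tilde\gamma(\xi')$. That arc has bounded curvature and has slope $O(\delta)$ at $\xi'$, and the two points are $O(\delta)$ apart. Hence $\be\cdot(A(\xi)-A(\xi'))\ge-C\delta^2$.

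We conclude from \eqref{limit} that $\int\varrho\kappa^2\le C_1\delta^2$, with $C_1$ independent of $\delta$. Splitting $\int\varrho|\kappa|$ at the level $|\kappa|=2C_1\delta$ gives
\[
\delta\le2C_1\delta\,\big|\{0<|\kappa|\le2C_1\delta\}\big|+\delta/2 .
\]
The measure on the right tends to zero with $\delta$, a contradiction.

So $\kappa\ge0$. Since $\int\kappa=2\pi$, the curve is convex and simple. It has no contacts and is a classical closed elastica. The closed planar elasticae are covers of the circle and of the figure eight \cite{LS}, so $\gamma$ is a circle.
\end{proof}

\subsection{The repulsion condition}\label{ss-par}
We have $c_p-\la_0D=\sigma^*(S_1-\la_0W'''(0))$. Wherever the right side is positive, \eqref{PSC} and \eqref{RC} both hold for small $D>0$. We check that this occurs with $\eta_1>0$ for the tilted quartic wells $W'=u-u^2+\mathsf qu^3$, $0<\mathsf q\ll1$.

At $\mathsf q=0$ we have $\phi_0=\frac32\operatorname{sech}^2(z/2)$, $\psi_0\propto\operatorname{sech}^3(z/2)$, $\la_0=-\frac54$ and $m_0/m=5$. From $\rL_0(\phi_0^2-3\phi_0)=\frac43\phi_0^3$ we find $\p_{\mathsf q}\phi_0=-\frac34(\phi_0^2-3\phi_0)$. Hence
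\[
\p_{\mathsf q}\la_0=\tfrac92\int(\phi_0^2-\phi_0)\psi_0^2\dd z=\tfrac{27}{14}.
\]
Now replace $W'$ by $W'-\mathsf c$, and let $b_-$ be the new solvent state. The derivative of $\la_0/W''(b_-)$ at $\mathsf c=0$ is $S_1-\la_0W'''(0)$. By scaling, this ratio depends only on $4\mathsf qW''(b_-)/W'''(b_-)^2$, whose derivative is $-2\mathsf q+O(\mathsf q^2)$. So
\[
S_1-\la_0W'''(0)=-\tfrac{27}7\mathsf q+O(\mathsf q^2)<0 .
\]
Both conditions therefore hold when $\sigma^*<0$ and $D>0$ is small. There $\eta_1$ is close to $-4\sigma^*>0$.

\begin{remark}
If $D<0$ the sheets adhere. Take curves of fixed length and bounded curvature whose closest approach is along two parallel segments of length $L_1$ at distance $\ep d$, where $de^{-d}=\mathsf N\ep$ and $d\sim\La$. Consider the state with $w=0$. Then $\varpi=o(\ep)$, and the terms \eqref{terms} integrate to $o(|I_1|)$. The interaction contributes at most $Dc_0^2\mathsf NL_1+o(1)$ to $\mathcal F$, while the bending energy is bounded independently of $\mathsf N$. For large $\mathsf N$ the folded bilayer has less energy than the circular one of the same mass, and cannot relax to it.
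\end{remark}

\begin{thebibliography}{99}
\bibitem{ABC} N. Alikakos, P. Bates and X. Chen, \emph{Convergence of the Cahn-Hilliard equation to the Hele-Shaw model}, Arch. Ration. Mech. Anal. 128 (1994).
\bibitem{Bl} S. Blatt, \emph{Loss of convexity and embeddedness for geometric evolution equations of higher order}, J. Evol. Equ. 10 (2010).
\bibitem{BMO} E. Bretin, S. Masnou and E. Oudet, \emph{Phase-field approximations of the Willmore functional and flow}, arXiv:1305.5435.
\bibitem{Ch} Y. Chen, \emph{Volume preserving Willmore flow in a generalized Cahn-Hilliard flow}, arXiv:2412.01633.
\bibitem{CP1} Y. Chen and K. Promislow, \emph{Manifolds of amphiphilic bilayers: stability up to the boundary}, arXiv:2009.01633.
\bibitem{CP2} Y. Chen and K. Promislow, \emph{Regularized curve lengthening from the strong FCH flow}, arXiv:1907.02196.
\bibitem{Bench} A. Christlieb, K. Promislow, Z. Tan, S. Wang, B. Wetton and S. Wise, \emph{Benchmark computation of morphological complexity in the functionalized Cahn-Hilliard gradient flow}, arXiv:2006.04784.
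\bibitem{CDR} R. Connelly, E. Demaine and G. Rote, \emph{Straightening polygonal arcs and convexifying polygonal cycles}, Discrete Comput. Geom. 30 (2003).
\bibitem{DKPW} M. del Pino, M. Kowalczyk, F. Pacard and J. Wei, \emph{The Toda system and multiple-end solutions of autonomous planar elliptic problems}, Adv. Math. 224 (2010).
\bibitem{DKS} G. Dziuk, E. Kuwert and R. Sch\"atzle, \emph{Evolution of elastic curves in $\RR^n$: existence and computation}, SIAM J. Math. Anal. 33 (2002).
\bibitem{ERR} S. Esedo\=glu, A. R\"atz and M. R\"oger, \emph{Colliding interfaces in old and new diffuse-interface approximations of Willmore-flow}, arXiv:1209.6531.
\bibitem{FL} M. Fei and Y. Liu, \emph{Phase-field approximation of the Willmore flow}, arXiv:1904.11139.
\bibitem{GHPY} N. Gavish, G. Hayrapetyan, K. Promislow and L. Yang, \emph{Curvature driven flow of bi-layer interfaces}, Physica D 240 (2011).
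\bibitem{KP} N. Kraitzman and K. Promislow, \emph{Pearling bifurcations in the strong functionalized Cahn-Hilliard free energy}, arXiv:1711.00396.
\bibitem{LS} J. Langer and D. Singer, \emph{Curve straightening and a minimax argument for closed elastic curves}, Topology 24 (1985).
\bibitem{Le} N. Q. Le, \emph{On the second inner variation of the Allen-Cahn functional and its applications}, Indiana Univ. Math. J. 60 (2011).
\bibitem{MMR} T. Miura, M. M\"uller and F. Rupp, \emph{Optimal thresholds for preserving embeddedness of elastic flows}, arXiv:2106.09549.
\bibitem{Pa} J. Pardon, \emph{On the unfolding of simple closed curves}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{WW} K. Wang and J. Wei, \emph{Finite Morse index implies finite ends}, Comm. Pure Appl. Math. 72 (2019).
\end{thebibliography}
\end{document}
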